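\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}_{\alpha}}
\newcommand{\EE}{\mathbb{E}_{\alpha}}
\newcommand{\h}{\mathbf{h}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Var}{Var}

\title{A short proof of the entropy theorem for random subshifts of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37B10; secondary 37B40, 60C05}
\keywords{Random subshifts of finite type, entropy, directed percolation}

\begin{document}

\begin{abstract}
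Let $X$ be a shift of finite type of entropy $\log\lambda$, and retain each of its words of length $n$ independently with probability $\al>1/\lambda$. McGoff proved that the entropy of the resulting subshift converges in probability to $\log(\al\lambda)$, exponentially fast in $n$. We deduce this theorem, in its general form for sequences of graphs and with one hypothesis fewer, from a single elementary counting lemma. We also give short proofs of McGoff's theorems on emptiness and on the subcritical phase. Finally, we prove his theorem on the uniqueness of the component of positive entropy without using graph expansion, which can fail for higher block graphs.
\end{abstract}

\maketitle

\section{Introduction}

A shift of finite type (SFT) consists of the bi-infinite sequences whose subwords of some fixed length all belong to a given list. Choosing the list at random gives the following model, due to McGoff \cite{M12}. Fix a nonempty SFT $X$ with entropy $\h(X)=\log\lambda$, and write $B_n(X)$ for its set of words of length $n$. Under the measure $\PP$, each word of $B_n(X)$ is placed in a set $\omega$ with probability $\al$, independently of the others. The random SFT $X_\omega$ consists of the points of $X$ all of whose subwords of length $n$ lie in $\omega$.

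We give new proofs of the four theorems stated in the introduction of \cite{M12}. The first two involve the Artin--Mazur zeta function $\zeta$ of $X$.

\begin{theorem}\label{IntroEmpty}
As $n\to\infty$, the probability that $X_\omega$ is empty tends to $\zeta(\al)^{-1}$ if $0\le\al<1/\lambda$, and to $0$ if $1/\lambda\le\al\le1$.
\end{theorem}

Below the threshold $1/\lambda$, only finitely many periodic orbits survive. We regard the empty shift as having entropy zero.

\begin{theorem}\label{IntroSub}
Let $0\le\al<1/\lambda$. Then $\PP(\h(X_\omega)=0)\to1$. The number of irreducible components of $X_\omega$ converges in distribution to a random variable $I_\infty$ with
\[
\mathbb P(I_\infty=k)=\zeta(\al)^{-1}\sum_{|S|=k}\ \prod_{\gamma\in S}\frac{\al^{|\gamma|}}{1-\al^{|\gamma|}}\qquad(k\ge0),
\]
where $S$ ranges over sets of periodic orbits of $X$. The tail of $I_\infty$ decreases exponentially, so all its moments are finite.
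\end{theorem}

The central result, and our main concern, gives the entropy above the threshold.

\begin{theorem}\label{IntroEntropy}
Let $1/\lambda<\al\le1$ and $\eps>0$. Then
\[
\PP\bigl(|\h(X_\omega)-\log(\al\lambda)|\ge\eps\bigr)\le(\al\lambda)^{-n+o(n)}.
\]
\end{theorem}

For $\al$ close to $1$, just one component has positive entropy.

\begin{theorem}\label{IntroUnique}
Suppose that $X$ is irreducible and $\lambda>1$. There is $c>0$ such that for $1-c<\al\le1$, outside an event of probability exponentially small in $n$, the shift $X_\omega$ has exactly one irreducible component of positive entropy, and the period of this component equals that of $X$.
\end{theorem}

Theorem \ref{IntroEntropy} was extended to full $\mathbb Z^d$-shifts by McGoff and Pavlov \cite{MP}, and to pressure by McGoff \cite{M18}. These papers and \cite{M12}, which contain the only proofs known to us, share one outline. The entropy is bounded above by counting allowed words and below by counting allowed periodic words. To estimate the means and variances of both counts, words and pairs of words are sorted by their number of distinct $n$-subwords. Each class is then bounded by describing the whole pattern of repetitions, through prefix codes in \cite[Section 5.1]{M12} and through repeat covers in \cite{MP,M18}. Most of the work lies in that step.

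We keep McGoff's two counts and his notion of local uniqueness of paths, but we neither sort the paths nor describe their repetitions. Instead we bound the expected number of allowed paths \emph{given that an arbitrary small set of edges is allowed} (Lemma \ref{Key}). For a short path only the last repetition matters, as in the familiar last-exit decomposition of a random walk. Because the conditioning set is arbitrary, the bound multiplies along longer paths. The upper bound on entropy comes from conditioning on nothing, and the lower bound from conditioning on one closed path. Lemma \ref{Key} thus replaces Lemmas 5.9--5.12 of \cite{M12} and the information theory behind them, and only one variance is needed. The measure of maximal entropy and the small-diameter hypothesis of \cite{M12} play no role, and reducible shifts need no separate treatment.

For Theorems \ref{IntroEmpty} and \ref{IntroSub} we use the independence of short cycles, as in \cite{M12}, but a union bound replaces the FKG inequality and the summation over sets of orbits; compare \cite{MP,Br} for full $\mathbb Z^d$-shifts. The proof of Theorem \ref{IntroUnique} in \cite{M12} uses the assertion that higher block graphs are uniform expanders, which is incorrect (Remark \ref{NoExp}). Our proof uses random paths with exponential intersection tails, an idea taken from Benjamini, Pemantle and Peres \cite{BPP}, together with Janson's inequality and sprinkling. Its last step, which finds the period from two short cycles, is McGoff's.

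Section \ref{Prelim} fixes notation and hypotheses. Sections \ref{Empty} and \ref{Sub} prove Theorems \ref{IntroEmpty} and \ref{IntroSub}, and Section \ref{Super} proves Theorems \ref{IntroEntropy} and \ref{IntroUnique}. The first three theorems are proved for sequences of graphs, in at least the generality of \cite{M12}. The entropy theorem occupies Sections \ref{KeySec} and \ref{EntSec} and does not depend on Sections \ref{Empty} and \ref{Sub}. Section \ref{Rem} contains some remarks.

\section{Preliminaries}\label{Prelim}

\subsection{Shifts of finite type and graphs}

Let $G=(V,E)$ be a finite directed graph with adjacency matrix $A$ of spectral radius $\lambda$, and let $X_G$ be its edge shift. A \emph{path} is a sequence $b=b_1\cdots b_t$ of consecutive edges, possibly with repetitions, and $E(b)$ is the set of its edges. We write $B_t(v)$ for the set of paths of length $t$ starting at $v$, with $|B_0(v)|=1$, and $\Per_k(G)$ for the set of closed paths of length $k$. Thus $|\Per_k(G)|=\tr A^k$. A \emph{cycle} is a periodic orbit $\gamma$ of $X_G$, viewed as a closed path of length $|\gamma|$ up to rotation. It is \emph{simple} if it visits $|\gamma|$ distinct vertices.

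We use the following classical facts; see \cite{LM} for the first three and \cite{FW} for the last.
\begin{itemize}
\item[(F1)] $X_G$ is nonempty if and only if $G$ has a simple cycle, and then $\h(X_G)=\log\lambda$. The irreducible components of $X_G$ correspond to the strongly connected components of $G$ that contain an edge, and $\h(X_G)$ is the largest of their entropies. A component either is a simple cycle, or contains two distinct simple cycles with a common vertex. In the first case it has entropy zero. In the second it has positive entropy and arbitrarily long cycles.
\item[(F2)] Let $G$ be irreducible with period $p$. Then $\tr A^k\sim p\lambda^k$ along multiples $k$ of $p$. There is a constant $\kappa$ such that $(A^t)_{uv}\le\kappa\lambda^t$ for all $t,u,v$, and such that for all large $n$ and all $u,v$, some $\ell\in(n-p,n]$ satisfies $(A^\ell)_{uv}\ge\lambda^\ell/\kappa$.
\item[(F3)] For $0\le t<1/\lambda$, the zeta function satisfies $\zeta(t)^{-1}=\prod_\gamma(1-t^{|\gamma|})=\det(I-tA)$, where $\gamma$ ranges over the cycles.
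\item[(F4)] Sequences of periods $i$ and $j$ that agree in $i+j$ consecutive places are equal.
\end{itemize}

The \emph{$n$-block graph} of an SFT $X$ has vertex set $B_{n-1}(X)$ and edge set $B_n(X)$, each edge leading from its prefix to its suffix. For large $n$ its edge shift is conjugate to $X$, and its paths of length $t$ correspond to the words in $B_{t+n-1}(X)$. We consider only such $n$.

\subsection{Sequences of graphs}

Throughout, $G_n=(V_n,E_n)$ is a sequence of graphs whose adjacency matrices $A_n$ all have the same nonzero spectrum, with spectral radius $\lambda\ge1$. The traces $N_k=\tr A_n^k$, the number of cycles of each length, and the zeta function $\zeta$ therefore do not depend on $n$. Clearly $N_k=O(\lambda^k)$. Applying (F2) to a component of spectral radius $\lambda$ gives an integer $p\ge1$ such that
\begin{equation}\label{Trace}
N_k\ge\lambda^k/2\quad\text{for all large multiples $k$ of $p$.}
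\end{equation}

\begin{defn}[after \cite{M12}]
Let $z(G)$ be the supremum of the integers $z$ such that distinct cycles of length at most $z$ have no common vertex. We say that $G$ has \emph{unique paths up to $U$} if for every vertex $v$ and all $1\le t\le U$:
\begin{itemize}
\item[(U1)] distinct paths in $B_t(v)$ end at distinct vertices;
\item[(U2)] for each $1\le s<t$, at most one path $b\in B_t(v)$ has $b_s=b_t$.
\end{itemize}
\end{defn}

\begin{defn}
We consider two conditions on $(G_n)$.
\begin{itemize}
\item[(S)] $z(G_n)\to\infty$.
\item[(P)] There are integers $U_n\to\infty$ and numbers $K_n\ge1$, with $\log|V_n|=O(U_n)$ and $\log K_n=o(U_n)$, such that $G_n$ has unique paths up to $U_n$ and
\[
|B_t(v)|\le K_n\lambda^t\qquad(v\in V_n,\ 0\le t\le U_n).
\]
\end{itemize}
\end{defn}

\begin{prop}\label{Block}
The $n$-block graphs of a nonempty SFT $X$ satisfy \textup{(S)} with $z(G_n)\ge\lfloor(n-1)/2\rfloor$, and \textup{(P)} with $U_n=n-1$.
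\end{prop}

\begin{proof}
The traces count the periodic points of $X$, so the nonzero spectrum is constant. The bound on $z(G_n)$ follows from (F4).

Let $t\le n-1$. A path $b\in B_t(v)$ is a word $x_1\cdots x_{t+n-1}$ beginning with $v$, so it is determined by its last $t$ letters. These letters can be read from its terminal vertex, which gives (U1). If $b_s=b_t$, then $x_j=x_{j-(t-s)}$ for $t\le j\le t+n-1$. This recursion determines the last $t$ letters from $v$, which gives (U2). Finally, $|B_t(v)|\le|B_t(X)|$, so we may take $K_n=\max_{0\le t<n}\lambda^{-t}|B_t(X)|$. The definition of entropy gives $\log K_n=o(n)$ and $\log|V_n|=O(n)$.
\end{proof}

\subsection{Probabilistic framework}

Under $\PP$, each edge of $G$ is \emph{allowed} with probability $\al$, independently. The allowed edges form a subgraph $G(\omega)$ on $V$, with adjacency matrix $A_\omega$ and edge shift $X_\omega$. For $n$-block graphs this is the model of the introduction, up to conjugacy. A path is allowed if all its edges are. Given that the edges in a set $F$ are allowed, a path $b$ is allowed with probability $\al^{|E(b)\setminus F|}$.

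The next inequality is used only for Theorem \ref{IntroUnique}.

\begin{prop}[Janson's inequality]\label{Janson}
Let $0<\al<1$. Let $b,b'$ be independent samples from a distribution $\nu$ on a finite set of paths of positive length, and put $Y=|E(b)\cap E(b')|$ and $\Delta=\mathbb E[\al^{-Y}\mathbf 1_{Y>0}]$. Then
\[
\PP(\text{no path in the support of $\nu$ is allowed})\le e^{-1/\Delta}.
\]
\end{prop}

This is the weighted form \cite[Remark 3]{RW} of the inequality in \cite{J}, applied to the sum $\sum_b\nu(b)\al^{-|E(b)|}\mathbf 1\{b\text{ is allowed}\}$, which has mean $1$.

\section{Emptiness}\label{Empty}

\begin{theorem}\label{EmptyThm}
If $(G_n)$ satisfies \textup{(S)}, then $\PP(X_\omega=\varnothing)$ tends to $\zeta(\al)^{-1}$ for $\al<1/\lambda$, and to $0$ for $\al\ge1/\lambda$.
\end{theorem}

\begin{rmk}
Theorem \ref{IntroEmpty} follows by Proposition \ref{Block}. If $\lambda=1$, then $z(G_n)=\infty$ by (F1), so (S) covers both cases of \cite[Theorems 3.1 and 4.2]{M12}.
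\end{rmk}

\begin{proof}[Proof of Theorem \ref{EmptyThm}]
Call a cycle \emph{short} if its length is at most $z(G_n)$, and \emph{long} otherwise. Short cycles are simple, since a cycle that is not simple meets a shorter one. They are also disjoint, so they are allowed independently, with probabilities $\al^{|\gamma|}$.

Let $\al<1/\lambda$, and let $\mathcal L_n$ be the event that some long simple cycle is allowed. Then
\begin{equation}\label{Long}
\PP(\mathcal L_n)\le\delta_n:=\sum_{\gamma\text{ long}}\al^{|\gamma|}\le\sum_{k>z(G_n)}\al^kN_k\longrightarrow0.
\end{equation}
Outside $\mathcal L_n$, the shift $X_\omega$ is empty exactly when no short cycle is allowed. Hence $\PP(X_\omega=\varnothing)$ is within $\delta_n$ of $\prod_{\gamma\text{ short}}(1-\al^{|\gamma|})$, which tends to $\zeta(\al)^{-1}$ by (F3).

If $\al\ge1/\lambda$, monotonicity in $\al$ gives $\limsup_n\PP(X_\omega=\varnothing)\le\zeta(t)^{-1}$ for every $t<1/\lambda$. By the determinant formula in (F3), this bound tends to $0$ as $t\uparrow1/\lambda$.
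\end{proof}

\section{Subcritical phase}\label{Sub}

\begin{theorem}\label{SubThm}
If $(G_n)$ satisfies \textup{(S)} and $0\le\al<1/\lambda$, then the conclusions of Theorem \ref{IntroSub} hold, with $S$ ranging over sets of cycles of any one of the graphs.
\end{theorem}

Again Proposition \ref{Block} shows that this contains Theorem \ref{IntroSub}.

\begin{proof}
Let $I_\infty=\sum_\gamma\eta_\gamma$, where the $\eta_\gamma$ are independent Bernoulli variables with means $\al^{|\gamma|}$. Then
\[
\mathbb E\,2^{I_\infty}=\prod_\gamma(1+\al^{|\gamma|})\le\zeta(\al)<\infty,
\]
so $I_\infty$ has an exponential tail. The probability that $\{\gamma:\eta_\gamma=1\}$ equals a given finite set $S$ is $\prod_{\gamma\in S}\al^{|\gamma|}\prod_{\gamma\notin S}(1-\al^{|\gamma|})$. By (F3), $I_\infty$ has the stated distribution.

Outside $\mathcal L_n$, the simple cycles of $G_n(\omega)$ are short, hence disjoint. By (F1), $X_\omega$ then has entropy zero, and its components are exactly the allowed short cycles. The number of allowed short cycles has the law of $\sum_{\gamma\text{ short}}\eta_\gamma$, and this sum differs from $I_\infty$ with probability at most $\delta_n$. Both limits now follow from \eqref{Long}.
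\end{proof}

\section{Supercritical phase}\label{Super}

\subsection{A counting lemma}\label{KeySec}

The sum in the next lemma is the expected number of allowed paths of length $jU$ from $v$, given that the edges in $F$ are allowed.

\begin{lemma}\label{Key}
Suppose that $G$ has unique paths up to $U\ge1$, that $|B_t(v)|\le K\lambda^t$ for all $v$ and all $0\le t\le U$, and that $\theta=\al\lambda\ge1$. Then for every vertex $v$, every set $F$ of edges, and all integers $j\ge0$ and $L\ge|F|+jU$,
\[
\sum_{b\in B_{jU}(v)}\al^{|E(b)\setminus F|}\le\bigl(KL^2\theta^U\bigr)^j.
\]
\end{lemma}

\begin{proof}
The case $j=0$ is trivial. Let $j=1$. For $b\in B_U(v)$, let $t$ be the last index such that
\[
b_t\in F\cup\{b_1,\dots,b_{t-1}\},
\]
with $t=0$ if there is none. Call $b_1\cdots b_t$ the \emph{head} of $b$.

A head of length $t\ge1$ either ends in an edge of $F$, and is then determined by that edge by (U1), or has $b_t=b_s$ for some $s<t$, and is then determined by $s$ by (U2). So there are at most $|F|+t-1\le L-1$ heads of length $t$, and at most $1+U(L-1)\le L^2$ heads in all.

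A head of length $t$ belongs to at most $K\lambda^{U-t}$ paths $b$. In each of them the last $U-t$ edges are distinct and lie outside $F$. These paths therefore contribute at most $K\lambda^{U-t}\al^{U-t}\le K\theta^U$ to the sum. This proves the case $j=1$.

For $j>1$, write $b=b'b''$ with $b'$ of length $U$, and put $F'=F\cup E(b')$. Then
\[
|E(b)\setminus F|=|E(b')\setminus F|+|E(b'')\setminus F'|
\quad\text{and}\quad |F'|+(j-1)U\le L.
\]
Sum first over $b''$, by induction, and then over $b'$, by the case $j=1$.
\end{proof}

\subsection{Entropy}\label{EntSec}

Let $\beta_n$ be the spectral radius of the adjacency matrix $A_\omega$ of $G_n(\omega)$.

\begin{theorem}\label{EntropyThm}
If $(G_n)$ satisfies \textup{(P)}, then for $1/\lambda<\al\le1$ and $\eps>0$,
\[
\PP(|\beta_n-\al\lambda|\ge\eps)\le(\al\lambda)^{-U_n+o(U_n)}.
\]
\end{theorem}

\begin{rmk}
Theorem \ref{IntroEntropy} follows by Proposition \ref{Block} and (F1).

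Theorem \ref{EntropyThm} also contains \cite[Theorem 5.13]{M12}, which asserts decay exponential in $m_n=\lceil\log_\lambda|V_n|\rceil$. There the graphs are irreducible and $m_n\to\infty$. Hypothesis (C4) of that theorem says that $G_n$ has unique paths up to some $U_n\ge m_n-O(1)$. (In an irreducible graph, (U1) for one length implies it for shorter lengths, by appending a common path.) Hypothesis (C7) gives positive right eigenvectors $r$ of the matrices $A_n$ with $\max r\le K\min r$, for a constant $K$. Hence $|B_t(v)|\le(A_n^tr)_v/\min r\le K\lambda^t$, and (P) holds. The diameter hypothesis (C5) is not needed.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{EntropyThm}]
We drop the index $n$, put $\theta=\al\lambda>1$, and assume that $\eps<\theta$. Since $\log|V|=O(U)$, we can fix a positive multiple $q$ of the integer $p$ in \eqref{Trace}, independent of $n$, such that $k=qU$ satisfies
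\begin{equation}\label{Choice}
(1+\eps/\theta)^k\ge4|V|\theta^U\qquad\text{and}\qquad N_k\ge\lambda^k/2
\end{equation}
for all large $n$. We apply Lemma \ref{Key} with $L=2k$, and we write $M=KL^2=4Kk^2$.

\emph{Upper bound.} The number of allowed paths of length $k$ is the sum of the entries of $A_\omega^k$, so it is at least $\beta^k$. By Lemma \ref{Key} with $F=\varnothing$, its mean is at most $|V|M^q\theta^k$. Markov's inequality and \eqref{Choice} give
\[
\PP(\beta\ge\theta+\eps)\le\frac{|V|M^q\theta^k}{(\theta+\eps)^k}\le M^q\theta^{-U}.
\]

\emph{Lower bound.} Let $T=\tr A_\omega^k$ be the number of allowed closed paths of length $k$. Then
\[
T\le|V|\beta^k\qquad\text{and}\qquad\EE T\ge\al^kN_k\ge\theta^k/2.
\]
Paths with no common edge are allowed independently, so
\[
\Var T\le\sum_{b\in\Per_k(G)}\al^{|E(b)|}\sum_{\substack{c\in\Per_k(G)\\E(c)\cap E(b)\ne\varnothing}}\al^{|E(c)\setminus E(b)|}.
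\]
Fix $b$. Each $c$ in the inner sum is one of the at most $k$ rotations of a closed path starting at one of the at most $k$ vertices of $b$. By (U1), a closed path of length $k$ from a given vertex is determined by its first $k-U$ edges. Discarding the last $U$ edges cannot decrease the summand. Hence Lemma \ref{Key}, with $F=E(b)$ and $j=q-1$, bounds the inner sum by $k^2M^{q-1}\theta^{k-U}$. Therefore
\[
\Var T\le\tfrac14M^q\theta^{k-U}\,\EE T\le\tfrac12M^q\theta^{-U}(\EE T)^2.
\]
If $\beta\le\theta-\eps$, then $\beta\le\theta/(1+\eps/\theta)$, and \eqref{Choice} gives $T\le\theta^k/4\le\frac12\EE T$. By Chebyshev's inequality,
\[
\PP(\beta\le\theta-\eps)\le2M^q\theta^{-U}.
\]

Adding the two bounds, we obtain
\begin{equation}\label{Final}
\PP(|\beta-\theta|\ge\eps)\le3M^q\theta^{-U}.
\end{equation}
Since $q$ is fixed and $\log M=o(U)$, the theorem follows.
\end{proof}

\subsection{Irreducible components of positive entropy}

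We turn to Theorem \ref{IntroUnique}. Passing to a block presentation changes $n$ only by a constant, so we may assume that $X$ is the edge shift of an irreducible graph of period $p$, with $\kappa$ as in (F2). Let $G_n$ be the $n$-block graph of $X$ and put $s=\lfloor n/5\rfloor$. We take $n$ large, so that in particular $n\le6s$ and $s\le n-p$.

\begin{defn}
The \emph{core} of a vertex of $G_n$ is the word left after deleting its first $s$ and last $s$ letters. A \emph{run} is a sequence $(u_1,\dots,u_s)$ of consecutive vertices on a path of $G_n$ whose cores are all distinct.
\end{defn}

There are at most $|B_{2n}(X)|=O(\lambda^{2n})$ runs. We show that every sufficiently long cycle contains a run, and that with high probability all runs are joined to one another by allowed paths.

\begin{lemma}\label{Run}
Every cycle of $G_n$ of length at least $s$ contains a run.
\end{lemma}

\begin{proof}
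Let $x\in X$ be a periodic point whose cycle contains no run, and let $h=n-1-2s$ be the length of a core. For each $i$, two of the $s$ words $x[i+a,i+a+h)$, $0\le a<s$, coincide, say for $a<a'$. Then $x[i+a,i+a'+h)$ has period $a'-a<s$. It contains $x[i+s-1,i+h)$, which has length $n-3s\ge2s$. So every block of $2s$ consecutive letters of $x$ extends to a sequence of period less than $s$. By (F4), neighbouring blocks have the same extension. Hence $x$ has period less than $s$.
\end{proof}

\begin{lemma}\label{Join}
Let $\al_0=\lambda^{-1/13}$. There is a constant $C$ such that for all large $n$ and any two runs $(u_i)$ and $(u_i')$,
\[
\mathbb P_{\al_0}(\text{for no $i$ is there an allowed path from $u_i$ to $u_i'$})\le e^{-s/C}.
\]
\end{lemma}

\begin{proof}
By (F2), for each $i$ there is $\ell_i\in(n-p,n]$ such that $u_iwu_i'$ is a word of $X$ for at least $\lambda^{\ell_i}/\kappa$ words $w$ of length $\ell_i$. Choose $i$ uniformly from $\{1,\dots,s\}$, and then choose such a word $w$ uniformly. The $n$-subwords of $u_iwu_i'$ form a random path $b$ from $u_i$ to $u_i'$, of length at most $2n\le12s$. Given $i$, the first $d\le s$ letters of $w$ take any prescribed value with probability at most $\kappa^2\lambda^{-d}$, by (F2). The same holds for the last $d$ letters.

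For $1\le d<s$, give \emph{level} $d$ to the $d$th position from either end of $b$. Give level $s$ to all other positions. For every $d\le s$, at most $12d$ positions have level at most $d$. We claim that for each edge $e$,
\begin{equation}\label{Level}
\mathbb P(e\text{ occurs in $b$ at level }d)\le12\kappa^2d^2\lambda^{-d}/s.
\end{equation}
For $d<s$, the $d$th edge of $b$ displays the core of $u_i$ and the first $d$ letters of $w$, in places depending only on $d$. The core determines $i$, so this edge equals $e$ with probability at most $\kappa^2\lambda^{-d}/s$. The $d$th edge from the end is treated in the same way. For $d=s$, condition on $i$. Since $\ell_i\le n$, the edge in a given position of level $s$ displays either the first $s$ or the last $s$ letters of $w$, so it equals $e$ with probability at most $\kappa^2\lambda^{-s}$. Summing over at most $12s$ positions proves \eqref{Level}.

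Let $b'$ be an independent copy of $b$. If the two paths share an edge, let $D$ be the highest level at which a shared edge occurs in either path. When $D=d$, there are at most $12d$ shared edges, and some edge of level at most $d$ in one path occurs at level $d$ in the other. Thus \eqref{Level} gives $\mathbb P(D=d)\le2\cdot12d\cdot12\kappa^2d^2\lambda^{-d}/s$. The quantity $\Delta$ of Proposition \ref{Janson} therefore satisfies
\[
\Delta\le\sum_{d=1}^s\al_0^{-12d}\,\mathbb P(D=d)\le\frac{288\kappa^2}{s}\sum_{d\ge1}d^3\lambda^{-d/13}=:\frac Cs,
\]
and that proposition gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{IntroUnique}]
Fix an integer $r>24C\log\lambda$, put $c=(1-\al_0)^r$, and let $\al>1-c$. Note that $\al>\al_0>1/\lambda$. The union of $r$ independent samples from $\mathbb P_{\al_0}$ has law $\mathbb P_{1-c}$. By monotonicity, the event in Lemma \ref{Join} has $\PP$-probability at most $e^{-rs/C}$. So outside an event of probability $O(\lambda^{4n}e^{-rn/(6C)})$, which is exponentially small, there is an allowed path from every run to every run. By Lemma \ref{Run}, all allowed cycles of length at least $s$ then lie in one component. By (F1), no other component has positive entropy.

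Let $k$ be the multiple of $p$ in $[s,s+p)$, and let $j\in\{k,k+p\}$. For large $n$, (F2) shows that the number of cycles of length $j$ is at least
\[
\frac1j\Bigl(N_j-\sum_{1\le i\le j/2}N_i\Bigr)\ge\frac{\lambda^j}{2j}.
\]
By Proposition \ref{Block} these cycles are short, in the sense of Section \ref{Empty}. The probability that none is allowed is therefore at most $\exp(-(\al\lambda)^j/(2j))$. So outside a further exponentially small event, some cycle of length $k$ and some cycle of length $k+p$ are allowed. They lie in the same component, which has positive entropy by (F1). Its period is a multiple of $p$ and divides $\gcd(k,k+p)=p$.
\end{proof}

\section{Remarks}\label{Rem}

\begin{rmk}
The bound \eqref{Final} holds whenever \eqref{Choice} does, even if $q$ and $\eps$ depend on $n$. For the $n$-block graphs of an SFT, $K_n$ is at most polynomial in $n$. Take $q\sim\delta n/\log n$, with $\delta>0$ so small that $M^q\le\theta^{U/2}$ for large $n$. Then \eqref{Choice} holds with $\eps=C'(\log n)/n$ for a large constant $C'$. Hence for $\al>1/\lambda$,
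\[
\h(X_\omega)=\log(\al\lambda)+O\Bigl(\frac{\log n}{n}\Bigr)
\]
outside an event of probability at most $3(\al\lambda)^{-(n-1)/2}$.
\end{rmk}

\begin{rmk}
The proof of Theorem \ref{SubThm} shows that the law of the number of components is within $2\delta_n$ of the law of $I_\infty$ in total variation. For $n$-block graphs, $\delta_n=O((\al\lambda)^{n/2})$.
\end{rmk}

\begin{rmk}\label{NoExp}
In \cite{M12}, Theorem \ref{IntroUnique} is derived from a statement about uniform expanders \cite[Theorem 5.15]{M12}, which we neither use nor reprove. It requires a constant $a>0$ such that at least $a|S|$ edges leave each set $S\subset V_n$ with $|S|\le|V_n|/2$. Proposition 2.29 of \cite{M12} asserts this for $n$-block graphs, but it fails for the full shift on $\{0,1\}$. For even $n$, let $S$ consist of the words of length $n-1$ with more zeros than ones, so that $|S|=|V_n|/2$. An edge leaving $S$ starts at a word with exactly $n/2$ zeros, so there are at most $2\binom{n-1}{n/2}=O(|S|/\sqrt n)$ such edges.

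The error enters in \cite[Lemma 2.25]{M12}, where expansion is bounded below by half the eigenvalue gap. For nonsymmetric matrices no bound of this kind holds independently of the dimension; see \cite{MS}. The other three theorems of the introduction do not rely on that lemma, and the proof above shows that Theorem \ref{IntroUnique} is true as stated in \cite{M12}.
\end{rmk}

\end{document}
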